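\documentclass[12pt]{amsart}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Qab}{{\mathbf Q}^{\mathrm{ab}}}
\newcommand{\Qbar}{{\overline{\mathbf Q}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Ih's conjecture in cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Theorem}

Let $T=\G_m^n$.
For $a \in \Z^n$, let $x^a$ be the corresponding character of $T$,
and write $k[x^{\pm}]$ for the ring of Laurent polynomials over a field $k$.
A {\em torsion coset} is a translate of a subtorus by a torsion point.
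For a finite set of primes $\Sigma$, let $T_\Sigma$ be the group of
torsion points of $T$ whose orders have all their prime factors in $\Sigma$.
Fix a prime $\ell$, and abbreviate $T_{\{\ell\}}$ to $T_\ell$.
We normalize valuations $v$ above $\ell$ by $v(\ell)=1$.
The valuation of a Laurent polynomial is the least valuation
of its coefficients.

Let $k$ be a finite abelian extension of $\Q$.
Let $P \in k[x^{\pm}]$ be irreducible over $\Qab$,
and assume that its zero set is not a torsion coset.
For $\delta>0$, consider the following condition.
\begin{itemize}
\item[$(\ast_\delta)$]
There is a finite, possibly empty, product
$C=\prod_j (1-\omega_j x^{a_j})$,
with roots of unity $\omega_j \in k$ and nonzero $a_j \in \Z^n$,
such that for each valuation $v$ of $k$ above $\ell$ we have
	$$v(c_v x^{m_v} P - C) \ge \delta$$
for some $c_v \in k^\times$ and $m_v \in \Z^n$.
\end{itemize}
Informally, $P$ is cyclotomic modulo $\ell^\delta$.

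Let $S$ be a finite set of primes.
Let $E$ be the set of torsion points $\zeta$ of $T$ such that
$P(\zeta) \ne 0$ and $\ord_{\mathfrak q} P(\zeta)$ is divisible by $\ell$
for every prime $\mathfrak q$ of $k(\zeta)$ not above $S$.
In particular, $E$ contains every torsion point at which
the value of $P$ is an $S$-unit.

\begin{theorem}
\hfill
\begin{itemize}
\item[1)] If $(\ast_\delta)$ holds for some $\delta>0$,
then $E \cap \xi T_\ell$ is not Zariski dense in $T$,
for any torsion point $\xi$.
\item[2)] If $(\ast_2)$ holds,
then $E \cap T_\Sigma$ is not Zariski dense in $T$,
for any finite set of primes $\Sigma$.
\end{itemize}
\end{theorem}

For level sets of a Laurent polynomial, no irreducibility is needed,
and the exceptional points can be described.

\begin{cor}
Let $Q$ be a Laurent polynomial whose coefficients are cyclotomic integers,
and let $c$ be a rational number with denominator divisible by $\ell$.
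Then the $\zeta \in T_\ell$ for which $Q(\zeta)-c$ is an $S$-unit
lie in finitely many torsion cosets, on each of which $Q$ is constant.

Consequently, for each $B$, the ring $\Z[\mu_{\ell^\infty}]$ contains
only finitely many $S$-units $u \equiv 1 \pmod \ell$
all of whose conjugates have absolute value at most $B$.
\end{cor}

These are cases of ``Ih's conjecture''~\cite{bir},~\cite{grantih}.
For tori, it predicts that the torsion points at which $P$ takes
$S$-unit values are never Zariski dense,
with no congruence condition and no restriction on their orders.
Baker, Ih, and Rumely~\cite{bir} proved it for $n=1$.
For $n \ge 2$, the closest earlier result is due to
Dimitrov and Habegger~\cite{dh}.
They proved the conjecture for ``essentially atoral'' polynomials,
a class related to the one studied by
Lind, Schmidt, and Verbitskiy~\cite{lsv}.
For an absolutely irreducible $P$ as above,
their hypothesis is that the zeros of $P$ on the compact torus $(S^1)^n$
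are not Zariski dense in the hypersurface $P=0$.
(For abelian varieties over function fields, see~\cite{jls}.)

That hypothesis fails whenever $P$ is real on $(S^1)^n$ and changes sign.
The analytic method then requires a lower bound for $|P(\zeta)|$
at torsion points near a real hypersurface,
and no adequate bound is known.
Our theorem has no archimedean hypothesis.
For example, part~1 applies to
	$$P = 1 + \ell\,(x+x^{-1}+y+y^{-1}),$$
which vanishes along a curve in $(S^1)^2$,
and part~2 applies if the factor $\ell$ is replaced by $\ell^2$.
Part~1 with $\ell=2$ also covers every $P \in \Z[x^\pm]$ as above
whose support is a box and whose coefficients there are all odd.

We do not prove Ih's conjecture in full:
our argument needs both the congruence and the restriction
to finitely many primes.
It is a descent of Chevalley--Weil type.
The congruence allows us to pass from $P(\zeta)$ to a number
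whose $\ell$-th root is unramified at $\ell$.
Theorems of Ferrero--Washington~\cite{fw},
Washington~\cite{washington}, and Friedman~\cite{friedman} on class groups
confine such numbers to finitely many classes modulo $\ell$-th powers.
This contradicts the cyclotomic Hilbert irreducibility theorem of
Dvornicich and Zannier~\cite{dz},~\cite{zannier}.

The last section proposes a strengthening of Ih's conjecture,
with $E$ in place of the set of integral torsion points.

\section{Proof}

\begin{lemma}
\label{hilbert}
Suppose that $f \in \Qab[x^\pm]$ has an irreducible factor
of multiplicity one.
Then the torsion points $\zeta$ for which $f(\zeta)$ is an $\ell$-th power
in $\Qab$ are not Zariski dense in $T$.
\end{lemma}

\begin{proof}
We use the theorem of Dvornicich and Zannier in the form
of~\cite[Theorem~2.1]{zannier}.
Let $\pi: Y \rightarrow T$ be a finite cover defined over $\Qab$
whose pullback by the $m$-th power map is geometrically irreducible
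for every $m \ge 1$.
Then for all torsion points $\zeta$ outside a finite union of
proper torsion cosets,
each point of $\pi^{-1}(\zeta)$ has degree $\deg \pi$ over $\Qab$.

Take for $Y$ the cover $y^\ell=f(x)$.
Power maps are \'etale,
so $f(x_1^m,\dots,x_n^m)$ has a simple factor over $\Qbar$.
Eisenstein's criterion then gives the required irreducibility.
\end{proof}

\begin{lemma}
\label{norm}
For each $\epsilon>0$ there is an integer $e \ge 1$ with the following property.
Let $\ell^{e+1} \mid N$,
let $w$ be a valuation of $\Q(\mu_N)$ above $\ell$,
and let $z \in \Q(\mu_N)$ satisfy $w(z) \ge \epsilon$.
Then the norm of $1+z$ to $\Q(\mu_{N/\ell^e})$ has the form $1+z'$
with $w(z') \ge 2$.
\end{lemma}

\begin{proof}
Consider a single step $\Q(\mu_N)/\Q(\mu_{N/\ell})$, where $\ell^2 \mid N$.
It is cyclic of degree $\ell$ and totally ramified at $w$.
If $\rho$ is a primitive $N$-th root of unity,
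then $1,\rho,\dots,\rho^{\ell-1}$ is a basis of the upper valuation ring
over the lower one, with traces $\ell,0,\dots,0$.
Hence $w(y) \ge 0$ implies $w(\Tr y) \ge 1$.

The Galois group acts freely on the set of its nonempty proper subsets.
Therefore
	$$\Nm(1+z) - 1 = \Tr y + \Nm z,$$
where $y$ is a sum of nonempty products of conjugates of $z$.
If $w(z)>0$, the right side has valuation at least $\min(1,\ell\, w(z))$.
If $w(z) \ge 1$, then $w(y/\ell) \ge 0$,
so the right side has valuation at least $2$.
The lemma follows by iteration.
\end{proof}

\begin{rem}
This is a version of the contraction property of
Coleman's norm operator~\cite{coleman}.
Dimitrov~\cite{dimitrov} uses a related congruence modulo $4$
to make a square root integral.
\end{rem}

\begin{lemma}
\label{classes}
Assume that $\{2,\ell\} \subseteq \Sigma \subseteq S$.
Let $F$ be the field generated by the roots of unity
whose orders have all their prime factors in $\Sigma$.
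Call $u \in F^\times$ {\em admissible} if it lies in a number field
$K \subset F$ such that
\begin{itemize}
\item[a)] $\ell \mid \ord_{\mathfrak q} u$
for each prime $\mathfrak q$ of $K$ not above $S$, and
\item[b)] for each valuation $w$ of $K$ above $\ell$,
there is a root of unity $\rho_w \in K$ with $w(\rho_w u-1) \ge 2$.
\end{itemize}
Then the admissible elements have finite image in
$F^\times/F^{\times \ell}$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf r=(r_p)_{p \in \Sigma}$ of nonnegative integers,
let $K_{\mathbf r}$ be the cyclotomic field of conductor $\prod p^{r_p+2}$.
These fields are the layers of the basic
$\prod_{p \in \Sigma} \Z_p$-extension $F/K_{\mathbf 0}$.
Friedman's theorem~\cite{friedman} gives integers $\lambda$, $\nu$, $r_0$
such that the exponent of $\ell$ in the class number of $K_{\mathbf r}$
is $\lambda r_\ell+\nu$ whenever all $r_p \ge r_0$.
From now on we consider only such $\mathbf r$.

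Obtain $\mathbf r'$ from $\mathbf r$ by replacing $r_p$ with $r_0$
for every $p \ne \ell$.
The degree of $K_{\mathbf r}/K_{\mathbf r'}$ is prime to $\ell$,
so the $\ell$-class group of $K_{\mathbf r'}$ injects into
that of $K_{\mathbf r}$.
The two groups have the same order, so they are isomorphic.
The fields $K_{\mathbf r'}$ are layers of the cyclotomic $\Z_\ell$-extension
of a fixed abelian field.
Its $\mu$-invariant is zero~\cite{fw},
which means that the $\ell$-ranks of their class groups are
bounded~\cite[Proposition~13.23]{book}.
Thus the $\ell$-rank of the class group of $K_{\mathbf r}$
is bounded independently of $\mathbf r$.

The number of primes of $K_{\mathbf r}$ above a fixed prime $q$
is also bounded, because $q$ topologically generates an open subgroup of
$\prod_{p \in \Sigma,\, p \ne q} \Z_p^\times$.
Let $H_{\mathbf r}$ be the maximal abelian extension of $K_{\mathbf r}$
of exponent dividing $\ell$ that is unramified outside $S \setminus \{\ell\}$.
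Its inertia groups are tame, and hence have order at most $\ell$.
The quotient of its Galois group by all the inertia groups
is the class group of $K_{\mathbf r}$ modulo $\ell$.
So $[H_{\mathbf r}:K_{\mathbf r}] \le D$
for some $D$ independent of $\mathbf r$.

Let $u$ be admissible.
Take $\mathbf r$ so large that $K_{\mathbf r}$ contains $K$
and the $\ell$-th roots of all the $\rho_w$.
We claim that $u^{1/\ell} \in H_{\mathbf r}$.
By~a), the extension $K_{\mathbf r}(u^{1/\ell})/K_{\mathbf r}$
is unramified outside $S$.
Consider a place above $w$,
and let $1+\varpi$ be a primitive $\ell$-th root of unity,
so that $w(\varpi)=1/(\ell-1)$.
The extension is generated by a root of
	$$\varpi^{-\ell} \left( (1+\varpi Y)^\ell - \rho_w u \right).$$
Since $\ell/(\ell-1) \le 2$, this polynomial is monic and integral at $w$.
Its reduction has the form $Y^\ell+\alpha Y+\beta$ with $\alpha \ne 0$,
and so is separable.
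This proves the claim.

Any finite set of admissible elements can be treated with a single $\mathbf r$.
By Kummer theory, it meets at most $D$ classes
modulo $K_{\mathbf r}^{\times \ell}$,
and hence at most $D$ classes modulo $F^{\times \ell}$.
\end{proof}

\begin{proof}[Proof of Theorem]
In part~1, choose $\Sigma$ so that $\xi T_\ell \subseteq T_\Sigma$.
In both parts we are free to enlarge $k$ within $\Qab$,
and to enlarge $\Sigma$ and $S$.
We always keep $\Sigma \subseteq S$.
We may also multiply $P$ by a monomial,
or, after enlarging $S$, by a nonzero constant.
Arrange that $P$ has nonzero constant term,
and let $\Lambda \subseteq \Z^n$ be the subgroup generated by its support.

We will twice replace $T$ by a quotient torus $T'$
whose character group $\Lambda'$ contains $\Lambda$.
Then $P$ is a function on $T'$, still irreducible over $\Qab$,
and its zero set is still not a torsion coset.
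If $\zeta \in T_\Sigma$ has image $\zeta'$,
then $k(\zeta)/k(\zeta')$ is unramified outside $S$.
So $E \cap T_\Sigma$ maps into the analogous set for $T'$.

First let $\Lambda'$ be the saturation of $\Lambda$.
The reduction of $C$ at $v$ has Newton polytope $\sum_j [0,a_j]$.
By $(\ast_\delta)$, this polytope lies in $m_v+\Lambda \otimes \R$.
Hence all the $a_j$ and $m_v$ lie in $\Lambda'$,
and $(\ast_\delta)$ holds on $T'$ with the same $\delta$.
We may therefore assume that $\Lambda$ has finite index $d$ in $\Z^n$.

Suppose that the set in question is Zariski dense.
Then it contains a generic sequence $\zeta_i$,
that is, one with only finitely many terms in each proper closed
subvariety of $T_\Qbar$.
After passing to a subsequence, we are in one of two cases:
\begin{itemize}
\item[I.] the $\ell$-part of the order of $\zeta_i$ is bounded;
\item[II.] the $\ell$-part of the order of $\zeta_i$ tends to infinity.
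\end{itemize}
Case~I is impossible for a generic sequence in $\xi T_\ell$.
So in Case~I we have $\delta=2$.

In Case~II we reduce further to $\Lambda=\Z^n$,
at the cost of decreasing $\delta$.
The images of the $\zeta_i$ in the torus with character group $\Lambda$
form a generic sequence that is again in Case~II,
so it suffices to find a new product $C$.
The norm of $C$ from $k[\Z^n]$ to $k[\Lambda]$ is a product of translates
of $C$ by torsion points.
After enlarging $k$, we can write it as a monomial times a root of unity
times a product of binomials $1-\omega x^b$.
Here $\omega$ is a root of unity, and $b$ runs over representatives of
the primitive vectors of $\Lambda$ up to sign.
Replace each $\omega$ by its component of order prime to $\ell$,
and collect equal factors to get
	$$\prod_{\omega,b} (1-\omega x^b)^{s(\omega,b)}.$$
At every $v$ above $\ell$, the distinct binomials in this product reduce to
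pairwise nonassociate irreducible polynomials.
Taking norms in $(\ast_\delta)$ shows that the reduction of the product
agrees with that of $(c_vP)^d$ up to a unit.
Hence $d$ divides every $s(\omega,b)$,
and the reduction of $c_vP$ agrees up to a unit with that of
$\prod (1-\omega x^b)^{s(\omega,b)/d}$.
This last product serves as the new $C$.

We return to both cases.
Enlarge $k$ to a cyclotomic field $\Q(\mu_{N_0})$.
By weak approximation, we may scale $P$ so that every $c_v$ is $1$.
Enlarge $\Sigma$ to contain the primes dividing $2 \ell N_0$,
and let $F$ be as in Lemma~\ref{classes}.

By genericity, the order of each root of unity $\omega_j \zeta_i^{a_j}$
tends to infinity with $i$.
Recall that if $\rho \ne 1$ is a root of unity,
then $1-\rho$ is a unit at the primes above $q$
unless the order of $\rho$ is a power of $q$,
and that $w(1-\rho)=1/\varphi(\ell^s)$ if $\rho$ has order $\ell^s$
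and $w$ lies above $\ell$.
After discarding finitely many terms,
we therefore have that $C(\zeta_i)$ is an $S$-unit,
and that for every $w$ above $\ell$,
	$$w(C(\zeta_i)) = 0 \text{ in Case I}, \qquad
	w(C(\zeta_i)) \le \delta/2 \text{ in Case II}.$$
Put $\alpha_i=P(\zeta_i)/C(\zeta_i)$.
Since $\zeta_i \in E$, the number $\alpha_i$ satisfies condition~a)
of Lemma~\ref{classes} in $k(\zeta_i)$.
If $w$ is a valuation of $k(\zeta_i)$ extending $v$, then
\begin{equation}
\label{close}
	w(\zeta_i^{m_v} \alpha_i - 1) \ge \delta - w(C(\zeta_i)).
\end{equation}

We next construct $g,h \in \Qab[x^\pm]$ such that
$P$ divides $g$ exactly once, $P$ does not divide $h$,
and $u_i:=g(\zeta_i)/h(\zeta_i)$ is admissible along a subsequence.
In Case~I, take $g=P$ and $h=C$.
Admissibility follows from~\eqref{close},
and $P \nmid C$ because the zero set of $P$ is not a torsion coset.

In Case~II, let $e$ be given by Lemma~\ref{norm} for $\epsilon=\delta/2$.
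Let $N_i$ be the least common multiple of $N_0$ and the order of $\zeta_i$,
so that $k(\zeta_i)=\Q(\mu_{N_i})$.
For large $i$, the integer $N_i/\ell^e$ is divisible by $\ell N_0$,
and the point $\zeta_i^{N_i/\ell^e}$ has order exactly $\ell^e$.
Passing to a subsequence, we may assume that this point
is a fixed point $\eta$.
The automorphisms of $\Q(\mu_{N_i})$ over $K_i:=\Q(\mu_{N_i/\ell^e})$
raise roots of unity to the powers $1+tN_i/\ell^e$ for $0 \le t<\ell^e$.
They fix $k$, and they send $\zeta_i$ to the points $\eta^t \zeta_i$.
Define
	$$g(x)=\prod_{t=0}^{\ell^e-1} P(\eta^t x), \qquad
	h(x)=\prod_{t=0}^{\ell^e-1} C(\eta^t x).$$
Then $u_i$ is the norm of $\alpha_i$ to $K_i$.
Condition~a) is preserved by norms.
Condition~b) follows from~\eqref{close} and Lemma~\ref{norm},
with $\rho_w$ the norm of $\zeta_i^{m_v}$.
Thus $u_i$ is admissible.
As before, $P \nmid h$.
If $P(\eta^t x)$ is an associate of $P(x)$,
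then comparison of supports and constant terms shows that the two are equal.
The support of $P$ generates $\Z^n$, so this forces $\eta^t=1$.
Hence $P$ divides $g$ exactly once.

By Lemma~\ref{classes}, there is $\gamma \in F^\times$ such that
$u_i \in \gamma F^{\times \ell}$ for infinitely many $i$.
For these $i$, the Laurent polynomial
	$$f=\gamma^{-1} g\, h^{\ell-1}$$
takes at $\zeta_i$ the value $\gamma^{-1} u_i h(\zeta_i)^\ell$,
which is an $\ell$-th power in $\Qab$.
These $\zeta_i$ are Zariski dense,
and $P$ is a factor of $f$ of multiplicity one.
This contradicts Lemma~\ref{hilbert}.
\end{proof}

\begin{proof}[Proof of Corollary]
Enlarge $S$ so that $c$ is an $S$-unit.
Let $Z$ be an irreducible component of the Zariski closure of the set
of $\zeta \in T_\ell$ for which $Q(\zeta)-c$ is an $S$-unit.
Torsion points are dense in $Z$,
so $Z$ is a torsion coset by Laurent's theorem~\cite{laurent}.
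Write $Z=\xi T'$, with $\xi \in T_\ell$ and $T'$ a subtorus,
and consider the Laurent polynomial $R(y)=1-Q(\xi y)/c$ on $T'$.
It satisfies $v(R-1) \ge 1$ for all $v$ above $\ell$,
and it takes $S$-unit values on a Zariski dense subset of $T'_\ell$.

Suppose that $R$ is not constant.
Its constant term is nonzero, so it is not a unit.
Write $R=PP'$ with $P$ irreducible over $\Qab$.
By Gauss's lemma, at each $v$ above $\ell$
a scalar multiple of $P$ reduces to a monomial.
So $P$ satisfies $(\ast_\delta)$ with $C=1$ and some $\delta>0$.
The zero set of $P$ is not a torsion coset,
because $R$ vanishes at no torsion point.
Enlarge $S$ so that $P$ and $P'$ have $S$-integral coefficients.
Then $P(\zeta)$ is an $S$-unit at every torsion point where $R(\zeta)$ is one.
This contradicts part~1 of the theorem.
Hence $Q$ is constant on $Z$.

For the last assertion, write $u=1+\ell\beta$
with $\beta \in \Z[\rho]$, where $\rho$ has order $\ell^r$ and $r \ge 1$.
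Let $b_j$ be the coordinates of $\beta$ in the power basis of $\Z[\rho]$.
The decomposition
$\Z[\rho]=\bigoplus_{0 \le j<\ell^{r-1}} \rho^j \Z[\mu_\ell]$
is orthogonal for the form $\Tr(\beta\bar\beta)$.
On $\Z[\mu_\ell]$, with the trace taken from $\Q(\mu_\ell)$, this form is
$\ell \sum b_j^2-(\sum b_j)^2 \ge \sum b_j^2$.
It follows that the mean of $|\sigma\beta|^2$ over all embeddings $\sigma$
is at least $\sum b_j^2/(\ell-1)$.
So $\sum |b_j|$ is bounded in terms of $\ell$ and $B$.
Thus $\beta$ is zero or is the value, at a point of $\ell$-power order,
of one of finitely many linear forms $Q=\pm x_1 \pm \dots \pm x_s$.
Add $\ell$ to $S$, and apply the first assertion to each of these forms
with $c=-1/\ell$.
\end{proof}

\begin{rem} (Failure of finiteness.)
The sets in the theorem can be infinite.
The polynomial $1+4(x+x^{-1}+y+y^{-1})$ satisfies $(\ast_2)$ for $\ell=2$,
and it is identically $1$ on the torsion cosets $y=-x$ and $xy=-1$.
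\end{rem}

\section{Conjecture}

The theorem produces more than a prime outside $S$ dividing $P(\zeta)$:
it produces one whose multiplicity is not divisible by $\ell$.
We expect this stronger conclusion to hold
in the full generality of Ih's conjecture.
Keep the notation of Section~1, but do not assume $(\ast_\delta)$.

\begin{conj}
For every prime $\ell$ and every finite set $S$,
the set $E$ is not Zariski dense in $T$.
\end{conj}

\begin{rems}
Each of the two restrictions in the theorem is used in Lemma~\ref{classes}.
The congruence supplies condition~b), without which the lemma is false.
Indeed, the numbers $1-\rho$, for roots of unity $\rho \ne 1$ in $F$,
are all $S$-units, and by Lemma~\ref{hilbert} they fall into
infinitely many classes modulo $\ell$-th powers.

The finiteness of $\Sigma$ supplies the bound on the $\ell$-ranks
of the class groups.
These ranks are unbounded over all cyclotomic fields,
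so torsion points of arbitrary order would need a different argument.
\end{rems}

\end{document}
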